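\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mfu}{\mathfrak{u}}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Compactifying cominuscule cotangent bundles]{A short proof of the compactification theorem for cominuscule cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lakshmibai, Ravikumar and Slofstra proved that a smooth affine Schubert variety compactifies the cotangent bundle of a cominuscule Grassmannian. We derive their theorem from one conjugation identity in the loop group, with no use of Dynkin diagrams, affine roots or Billey--Postnikov decompositions.
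\end{abstract}

\maketitle

\section{Introduction}

Lusztig connected nilpotent orbit closures for the cyclic quiver with affine Schubert varieties \cite{Lu90}. By a result of Strickland, these orbit closures include the conormal varieties of determinantal varieties \cite{St82}. This led Lakshmibai to compactify the cotangent bundle of the type $A$ Grassmannian by an affine Schubert variety \cite{La15}. Lakshmibai, Ravikumar and Slofstra then treated all cominuscule Grassmannians, starting from a case-by-case inspection of affine Dynkin diagrams \cite{LRS15}.

Lakshmibai and Singh gave a second proof, valid in every characteristic, which constructs an involution of the affine Dynkin diagram and uses Tits' Kac--Moody functor \cite{LS17}. The same cotangent bundles are also known to arise as resolutions of slices in the affine Grassmannian; see \cite[\S A.4]{Ag20} and the examples in \cite[\S 2]{Da22}. In this note we prove the theorem of \cite{LRS15}, over $\C$ as it is stated there, by a shorter argument that never examines the affine root system.

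\subsection{Preliminaries}
Let $G_0$ be a simple complex algebraic group, with a Borel subgroup $B$, a maximal torus $T\subset B$, and simple roots $\alpha_1,\dots,\alpha_n$. The centre of $G_0$ acts trivially on the varieties we study, so we may take $G_0$ simply connected. Fix $m\in\{1,\dots,n\}$, let $P\supset B$ be the maximal parabolic subgroup obtained by omitting $\alpha_m$, and put $X:=G_0/P$. One calls $X$ \emph{cominuscule} if the coefficient of $\alpha_m$ in every root is $-1$, $0$ or $1$.

Let $P=LU$ be the Levi decomposition with $T\subset L$, and let $P^-=U^-L$ be the opposite parabolic. Write $\mfu$ and $\mfu^-$ for the Lie algebras of $U$ and $U^-$. The Killing form identifies $T^*X$ with $G_0\times_P\mfu$. The map
\begin{equation}\label{E:cell}
    \mfu^-\times L\times\mfu\to G_0,\qquad (y,l,x)\mapsto \exp(y)\,l\,\exp(x)
\end{equation}
is an isomorphism onto an open subset $\Omega$, the \emph{big cell} \cite[\S 14.21]{Bo91}. Inside $\Omega$, the subgroups $P$ and $P^-$ are given by $y=0$ and $x=0$ respectively. It follows that $G_0\to X$ has local sections. Exchanging the roles of $P$ and $P^-$ shows that $x\mapsto\exp(x)P^-$ is a dense open embedding $\mfu\to G_0/P^-$.

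Put $\mcO:=\C[[z]]$, $\mcK:=\C((z))$ and $\mcG:=G_0(\mcK)$.\footnote{The Kac--Moody group used in \cite{LRS15} differs from $\mcG$ by a central extension and the loop rotations. The two groups have the same flag varieties and Schubert varieties, with the same $G_0$-actions \cite[\S 13.2]{Ku02}.} Let $\ev:G_0(\mcO)\to G_0$ be evaluation at $z=0$, and let $\mcB:=\ev^{-1}(B)$. Let $W$ be the affine Weyl group, with Coxeter generators $S=\{s_0,\dots,s_n\}$, and set
\[
    S_0:=S\setminus\{s_0\},\qquad S_m:=S\setminus\{s_m\},\qquad J:=S_0\cap S_m.
\]
For $I\subset K\subset S$, write $W_K$ for the subgroup generated by $K$, write $W^K$ for the set of shortest representatives of $W/W_K$, and put $W_K^I:=W_K\cap W^I$. We need three textbook facts; see \cite[\S\S 5.1, 7.1, 13.2]{Ku02} for the first two and \cite[\S 2.4]{BB05} for the third.
\begin{enumerate}[(A)]
    \item The map $K\mapsto\mcP_K:=\mcB W_K\mcB$ is an isomorphism from the lattice of subsets of $S$ to the lattice of all subgroups of $\mcG$ containing $\mcB$. Moreover, $\mcP_{S_0}=G_0(\mcO)$ and $\mcP_J=\ev^{-1}(P)$.
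    \item Each $\mcX_K:=\mcG/\mcP_K$ is an ind-variety on which $\mcG$ acts algebraically, and the projections $\mcX_I\to\mcX_K$ are morphisms. The \emph{cells} $\mcB w\mcP_K/\mcP_K$, for $w\in W^K$, partition $\mcX_K$. The closure of the cell of $w$ is a projective variety, the \emph{Schubert variety} $\mcX_K(w)$. It is the union of the cells of those $v\in W^K$ with $v\le w$ in the Bruhat order.
    \item Multiplication $W^K\times W_K^I\to W^I$ is a bijection, under which lengths add.
\end{enumerate}
All varieties are reduced. Since the characteristic is zero, a $G_0$-orbit with stabilizer $H$ is isomorphic to $G_0/H$ through the orbit map.

Let $\lambda$ be the fundamental coweight dual to $\alpha_m$. It is a cocharacter of the adjoint group of $G_0$, so conjugation by $\lambda(z)^{-1}$ is an algebraic automorphism $\tau$ of $\mcG$. The cocharacter $\lambda$ centralizes $L$, and $X$ is cominuscule exactly when $\lambda$ acts with weight $1$ on $\mfu$ and weight $-1$ on $\mfu^-$. In that case
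\begin{equation}\label{E:tau}
    \tau\bigl(\exp(y)\,l\,\exp(x)\bigr)=\exp(zy)\,l\,\exp(z^{-1}x)
\end{equation}
for all $y\in\mfu^-((z))$, $l\in L(\mcK)$ and $x\in\mfu((z))$. We use the cominuscule hypothesis only through this identity and its consequence below.

\begin{lemma}\label{L:key}
    Let $\mcQ:=\ev^{-1}(P^-)$. If $X$ is cominuscule, then
    \[
        \tau(\mcQ)=\mcP_J\qquad\text{and}\qquad\tau(G_0(\mcO))=\mcP_{S_m}.
    \]
\end{lemma}
\begin{proof}
    Since $\mcO$ is local and $\Omega$ is open, any $g\in G_0(\mcO)$ with $\ev(g)\in\Omega$ is an $\mcO$-point of $\Omega$. In the coordinates \eqref{E:cell} we therefore have
    \begin{align*}
        \mcQ&=\exp\bigl(\mfu^-[[z]]\bigr)\,L(\mcO)\,\exp\bigl(z\mfu[[z]]\bigr),\\
        \mcP_J&=\exp\bigl(z\mfu^-[[z]]\bigr)\,L(\mcO)\,\exp\bigl(\mfu[[z]]\bigr).
    \end{align*}
    Thus $\tau(\mcQ)=\mcP_J$ by \eqref{E:tau}.

    Applying $\tau$ to $\mcQ\subsetneq G_0(\mcO)\subsetneq\mcG$, we see that $\tau(G_0(\mcO))$ lies strictly between $\mcP_J$ and $\mcG$. As $S\setminus J$ has two elements, (A) shows that the only such subgroups are $\mcP_{S_0}$ and $\mcP_{S_m}$. For $0\ne x\in\mfu$, the element $\tau(\exp x)=\exp(z^{-1}x)$ has a pole at $z=0$, because $\exp:\mfu\to G_0$ is a closed embedding. This rules out $\mcP_{S_0}=G_0(\mcO)$.
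\end{proof}

\subsection{Statement of results}
For $i\in\{0,m\}$, the finite set $W_{S_i}^J$ has a greatest element $w_i$ in the Bruhat order. A reduced word for $w_0$ does not contain $s_0$ and does not end in a letter of $J$. Hence $w_0\in W^{S_m}$, and $w_0w_m\in W^J$ by (C). Put
\[
    Y:=\mcX_J(w_0w_m),\qquad F:=\mcX_J(w_m),
\]
and let $\pi:\mcX_J\to\mcX_{S_m}$ be the projection. The next two statements are Theorems 1.2 and 1.3 of \cite{LRS15}. The first holds for every $m$.

\begin{theorem}\label{T:bundle}
    The varieties $Y$ and $\mcX_{S_m}(w_0)$ are $G_0$-stable, and $\mcX_{S_m}(w_0)\cong X$. The action map $G_0\times_PF\to Y$ is an isomorphism, so $\pi$ makes $Y$ a homogeneous fibre bundle over $X$ with fibre $F$. Moreover, $Y$ is smooth.
\end{theorem}

\begin{theorem}\label{T:main}
    Suppose that $X$ is cominuscule. Then $F\cong X$, and
    \[
        \tilde\mu:T^*X=G_0\times_P\mfu\to Y,\qquad [g,x]\mapsto g\exp(z^{-1}x)\,\mcP_J
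    \]
    is a $G_0$-equivariant open embedding of fibre bundles over $X$, with dense image. It carries the zero section isomorphically onto $\mcX_J(w_0)$.
\end{theorem}

Section \ref{S:bundle} proves Theorem \ref{T:bundle} by observing that $Y$ is the full preimage of a $G_0$-orbit. This removes the need for the Richmond--Slofstra fibre bundle criterion \cite{RS14} and the descent computation in \cite[\S 2]{LRS15}. Section \ref{S:cotangent} proves Theorem \ref{T:main}. There Lemma \ref{L:key} gives one isomorphism $G_0/P^-\to F$, which both identifies the fibre and embeds $\mfu$ in it. It replaces the inspection of diagrams, the Levi subgroup of $\mcP_{S_m}$ and the matching of affine roots in \cite[Lemmas 1.1, 2.3 and 3.1]{LRS15}. The diagram involution of \cite{LS17} is not needed either. As a by-product, Section \ref{S:model} describes $Y$ in terms of $G_0$ alone.

\subsection{Acknowledgements}
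The map $\tilde\mu$ comes from \cite{La15,LRS15}, and the final passage from one fibre to the whole bundle follows \cite{LRS15}. The idea that conjugation by a minuscule coweight relates different maximal parahoric subgroups goes back to Iwahori and Matsumoto \cite{IM65}, as do factorizations like those in Lemma \ref{L:key}. Related computations underlie the standard description of orbits in the affine Grassmannian \cite[\S 2]{NP01}. Lemma \ref{L:preimage} below is also standard. What this note contributes is the reduction of the two theorems to these elementary ingredients.

\section{The fibration of $Y$ over $X$}\label{S:bundle}

In this section $X$ need not be cominuscule.

\begin{lemma}\label{L:preimage}\
    \begin{enumerate}[(a)]
        \item $\mcX_J(w_i)=\mcP_{S_i}/\mcP_J$ for $i\in\{0,m\}$.
        \item $Y=\pi^{-1}\bigl(\mcX_{S_m}(w_0)\bigr)$.
    \end{enumerate}
\end{lemma}
\begin{proof}
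    In (a), each side is the union of the cells indexed by $W_{S_i}^J$.

    For (b), use (C) to write the elements of $W^J$ as $vu$, with $v\in W^{S_m}$ and $u\in W_{S_m}^J$. The map $\pi$ sends the cell of $vu$ onto the cell of $v$. So the right side of (b) is the union of the cells of those $vu$ with $v\le w_0$. It is closed and contains the cell of $w_0w_m$, so it contains $Y$. Conversely, reduced words for $w_0$ and $w_m$ concatenate to a reduced word for $w_0w_m$. Since $u\le w_m$, the subword property gives $vu\le w_0w_m$ whenever $v\le w_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bundle}]
    We have $\mcP_{S_0}=G_0\cdot\ker(\ev)$ and $\ker(\ev)\subset\mcP_J$. By Lemma \ref{L:preimage}(a), the projective variety $\mcX_J(w_0)$ is therefore the $G_0$-orbit of the base point of $\mcX_J$. Its image under $\pi$, which is $\mcX_{S_m}(w_0)$, is then the $G_0$-orbit of the base point of $\mcX_{S_m}$. By (A), the stabilizer of that point is
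    \[
        G_0\cap\mcP_{S_m}=G_0\cap\mcP_{S_0}\cap\mcP_{S_m}=G_0\cap\mcP_J=P.
    \]
    This identifies $\mcX_{S_m}(w_0)$ with $X$.

    Lemma \ref{L:preimage} now shows that $Y$ is $G_0$-stable, and that the fibre of the equivariant map $\pi:Y\to X$ over the base point is $\mcP_{S_m}/\mcP_J=F$. The morphism $G_0\times_PF\to Y$, $[g,f]\mapsto gf$, is an isomorphism: over the domain of any local section $\sigma$ of $G_0\to X$, it has the inverse
    \[
        q\mapsto\bigl[\sigma(\pi(q)),\ \sigma(\pi(q))^{-1}q\bigr].
    \]
    Finally, $F$ is smooth because $\mcP_{S_m}$ acts transitively on it. Since $X$ is smooth too, so is $Y$.
\end{proof}

\section{The embedding of the cotangent bundle}\label{S:cotangent}

From now on $X$ is cominuscule.

\begin{lemma}\label{L:psi}
    The map $\psi:G_0/P^-\to F$, $hP^-\mapsto\tau(h)\mcP_J$, is an isomorphism of varieties.
\end{lemma}
\begin{proof}
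    The map $\psi$ is the composite
    \[
        G_0/P^-\longrightarrow G_0(\mcO)/\mcQ\xrightarrow{\ \tau\ }\mcP_{S_m}/\mcP_J=F.
    \]
    The first arrow is a bijection with inverse induced by $\ev$, and the second is a bijection by Lemma \ref{L:key}. So the algebraic action $(h,f)\mapsto\tau(h)f$ of $G_0$ on $F$ is transitive, with stabilizer $P^-$ at the base point, and $\psi$ is its orbit map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
    The Chevalley involution of $G_0$ preserves $T$ and negates every root, so it carries $P$ to $P^-$. Hence $X\cong G_0/P^-\cong F$.

    Compose $\psi$ with the dense open embedding $\mfu\to G_0/P^-$, $x\mapsto\exp(x)P^-$. By \eqref{E:tau}, the result is the dense open embedding
    \[
        \Phi:\mfu\to F,\qquad x\mapsto\exp(z^{-1}x)\,\mcP_J.
    \]
    It is $P$-equivariant, since for $p\in P\subset\mcP_J$ we have
    \[
        p\,\Phi(x)=p\exp(z^{-1}x)p^{-1}\,\mcP_J=\Phi(\operatorname{Ad}(p)x).
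    \]
    So $\Phi$ induces a $G_0$-equivariant morphism $G_0\times_P\mfu\to G_0\times_PF\cong Y$ over $X$, and this morphism is $\tilde\mu$. A local section of $G_0\to X$ trivializes both bundles and turns $\tilde\mu$ into $\mathrm{id}\times\Phi$. Thus $\tilde\mu$ is an open embedding with dense image. It sends the zero section onto $G_0\mcP_J/\mcP_J=\mcX_J(w_0)$.
\end{proof}

\section{A finite-dimensional model of $Y$}\label{S:model}

By transporting the action of $P$ along $\psi$, we can remove the loop group from the description of the compactification.

\begin{corollary}
    Let $P$ act on $G_0/P^-$ through the projection $P\to L$. Then
    \[
        Y\cong G_0\times_P(G_0/P^-)
    \]
    as homogeneous fibre bundles over $X$, and $\tilde\mu$ corresponds to $[g,x]\mapsto[g,\exp(x)P^-]$.
\end{corollary}
\begin{proof}
    Let $p=l\exp(x)$, with $l\in L$ and $x\in\mfu$. By \eqref{E:tau}, $\tau^{-1}(p)=l\exp(zx)$, which lies in $G_0(\mcO)$ and evaluates to $l$. Hence $\tau^{-1}(p)h\mcQ=lh\mcQ$ for all $h\in G_0$. Applying $\tau$ gives $p\,\psi(hP^-)=\psi(lhP^-)$. So $\psi$ is $P$-equivariant, and the claims follow from Theorem \ref{T:bundle} and the definition of $\Phi$.
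\end{proof}

\begin{thebibliography}{LRS15}

\bibitem[Ag20]{Ag20}
M. Aganagic.
\newblock \emph{Knot categorification from mirror symmetry, Part I: Coherent sheaves}.
\newblock arXiv:2004.14518, 2020.

\bibitem[BB05]{BB05}
A. Bj\"orner and F. Brenti.
\newblock Combinatorics of Coxeter Groups.
\newblock Springer, 2005.

\bibitem[Bo91]{Bo91}
A. Borel.
\newblock Linear Algebraic Groups, Second Edition.
\newblock Springer, 1991.

\bibitem[Da22]{Da22}
I. Danilenko.
\newblock \emph{Stable envelopes for slices of the affine Grassmannian}.
\newblock arXiv:2210.09967, 2022.

\bibitem[IM65]{IM65}
N. Iwahori and H. Matsumoto.
\newblock \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}.
\newblock Publ. Math. IH\'ES 25 (1965), 5--48.

\bibitem[Ku02]{Ku02}
S. Kumar.
\newblock Kac--Moody Groups, their Flag Varieties and Representation Theory.
\newblock Birkh\"auser, 2002.

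\bibitem[La15]{La15}
V. Lakshmibai.
\newblock \emph{Cotangent bundle to the Grassmann variety}.
\newblock arXiv:1505.00038, 2015.

\bibitem[LRS15]{LRS15}
V. Lakshmibai, V. Ravikumar and W. Slofstra.
\newblock \emph{The cotangent bundle of a cominuscule Grassmannian}.
\newblock arXiv:1505.04270, 2015.

\bibitem[LS17]{LS17}
V. Lakshmibai and R. Singh.
\newblock \emph{Conormal varieties on the cominuscule Grassmannian}.
\newblock arXiv:1712.06737, 2017.

\bibitem[Lu90]{Lu90}
G. Lusztig.
\newblock \emph{Canonical bases arising from quantized enveloping algebras}.
\newblock J. Amer. Math. Soc. 3 (1990), 447--498.

\bibitem[NP01]{NP01}
B. C. Ng\^o and P. Polo.
\newblock \emph{R\'esolutions de Demazure affines et formule de Casselman--Shalika g\'eom\'etrique}.
\newblock J. Algebraic Geom. 10 (2001), 515--547.

\bibitem[RS14]{RS14}
E. Richmond and W. Slofstra.
\newblock \emph{Billey--Postnikov decompositions and the fibre bundle structure of Schubert varieties}.
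\newblock arXiv:1408.0084, 2014.

\bibitem[St82]{St82}
E. Strickland.
\newblock \emph{On the conormal bundle of the determinantal variety}.
\newblock J. Algebra 75 (1982), 523--537.

\end{thebibliography}

\end{document}
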